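\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\far}{far}
\newcommand{\mypar}[1]{\medskip\noindent{\sffamily\bfseries #1.}~}

\title{How Much Adjacency Lists Help for Triangle Counting in Graph Streams: Tight Unconditional Bounds}
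\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the space needed to estimate the number of triangles in a graph that is streamed as a sequence of adjacency lists. For $m$ edges and $T$ triangles, the best algorithms use $\tO(m/\sqrt T)$ space in one pass (McGregor et al., PODS 2016) and $\tO(m/T^{2/3})$ space in two passes (Kallaugher et al., PODS 2019). Matching lower bounds were known only under unproven hypotheses on number-on-forehead communication.

We prove these lower bounds unconditionally. More generally, for graphs of degeneracy $\kappa$, we show that the space complexity is $\tTh(m\min\{\kappa,\sqrt T\}/T)$ for one pass and $\tTh(1+m\min\{\kappa,T^{1/3}\}/(pT))$ for $p\ge2$ passes. The proof starts from an identity: a triangle and its three edges produce the same adjacency lists as its three wedges. A stopping argument cancels the edges from this identity, although the stream has no deletions.
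\end{abstract}

\section{Introduction}\label{sec:intro}

Streaming triangle counting has been studied in two input formats ever since Bar-Yossef et al.~\cite{BKS02} posed the problem. In an \emph{arbitrary order} stream, the edges come in any order. In an \emph{adjacency list} stream, the vertices come in any order, each with all of its neighbors. The second format is what an algorithm sees when it scans a graph stored in the usual way.

Arbitrary order is well understood in terms of the number of edges $m$ and the number of triangles $T$. With a constant number of passes, the space complexity is $\tTh(\min\{m/\sqrt T,m^{3/2}/T\})$ \cite{MVV16,BC17,CJ17}. Bera and Seshadhri~\cite{BS20} refined this using the degeneracy $\kappa$, which is small for most real networks. They gave an algorithm with space $\tO(m\kappa/T)$, and matching hard instances with $T\ge\kappa^2$.

For adjacency lists, the lower bounds have lagged behind. One pass suffices with $\tO(m/\sqrt T)$ space~\cite{MVV16}, and two passes with $\tO(m/T^{2/3})$ space~\cite{KMPV19}. The usual two-party reductions do not apply: however the lists are divided between two players, one of them gets two corners of each triangle and sees it whole. With three players, every edge of the triangle is seen by two of them. This is the \emph{number-on-forehead} (NOF) model. Kallaugher, McGregor, Price and Vorotnikova~\cite{KMPV19} showed that the two algorithms are optimal if three-party NOF pointer jumping and set disjointness need nearly linear communication. The best proven bounds for those problems are only the square root of the input size~\cite{VW09,She14}, and the streaming bounds have remained conditional (see~\cite{BGMS24,EGLM26}). This leaves the following question.

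\medskip
\emph{How much space does triangle counting really need in adjacency list streams, and can this be settled without a breakthrough in NOF communication?}

\subsection{Our results and significance}

We answer the question for every number of passes and every degeneracy. Call a triple of integers $(m,T,\kappa)$ \emph{admissible} if $2\le\kappa\le\sqrt m$ and $1\le T\le m\kappa/10^4$. Up to constant factors, this covers all values that a graph with a triangle can have.

\begin{definition}
The input is an adjacency list stream of a graph with at most $m$ edges and degeneracy at most $\kappa$. In \textsc{Detection}, the graph has either no triangles or between $T$ and $2T$, and we must decide which. In \textsc{Counting}, it has between $T$ and $4T$ triangles, and we must estimate their number within a factor $1\pm\eps$. An algorithm must succeed with probability $2/3$.
\end{definition}

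The main result is the multi-pass lower bound.

\begin{theorem}\label{thm:multi}
For admissible $(m,T,\kappa)$ and every $p\ge1$, a $p$-pass algorithm for \textsc{Detection}, or for \textsc{Counting} with $\eps<1/3$, needs
\[
\Omega\!\left(\frac{m\min\{\kappa,T^{1/3}\}}{pT}\right)
\]
bits of space. In particular, general graphs need $\Omega(m/(pT^{2/3}))$ bits.
\end{theorem}

A single pass is harder.

\begin{theorem}\label{thm:one}
For admissible $(m,T,\kappa)$, a one-pass algorithm for either problem needs $\Omega(m\min\{\kappa,\sqrt T\}/T)$ bits of space. In particular, general graphs need $\Omega(\min\{m/\sqrt T,m^{3/2}/T\})$ bits.
\end{theorem}

Both theorems hold even if each list is delivered whole and memory is charged only between lists. We match them with short algorithms.

\begin{theorem}\label{thm:alg}
Fix $\eps\in(0,1)$, let $(m,T,\kappa)$ be admissible, and let $n$ be the number of vertices. \textsc{Counting} can be solved in one pass with $O\big((m\min\{\kappa,\sqrt T\}/T)\log n\big)$ bits, and in $p\ge3$ passes with $O\big(\lceil m\min\{\kappa,T^{1/3}\}/(pT)\rceil\log n\big)$ bits.
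\end{theorem}

For $p=2$, take the better of our one-pass algorithm and the two-pass algorithm of~\cite{KMPV19}. The complexity is therefore known up to polylogarithmic factors for all $m,T,\kappa$ and $p$.

These bounds say exactly what adjacency lists are worth. One pass over the lists needs the same space as a constant number of passes over an arbitrary order stream. A second pass can save a polynomial factor: for general graphs with $T=m$, the space falls from $\tTh(m^{1/2})$ to $\tTh(m^{1/3})$. Further passes only divide the space by $p$. When $T\ge\kappa^3$, the typical situation for sparse networks, the bound $\tO(m\kappa/T)$ of~\cite{BS20} is optimal for constantly many passes even with adjacency lists.

The method is not specific to triangles. It gives a dichotomy for a general class of promise problems on insertion-only streams: either a few counters solve the problem, or it needs linear space (Theorem~\ref{thm:dich}).

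We note two limits. First, we prove no NOF lower bound. Our games have more than three players, and a player does not know who holds the lists of its neighbors. Second, we use the standard stream format, in which an isolated vertex contributes nothing. The proofs rely on this (see Section~\ref{sec:future}).

\subsection{Main ideas}\label{sec:ideas}

Write $a{:}\{b,c\}$ for the list of a vertex $a$ with neighbors $b$ and $c$. Consider these nine lists.
\[
\begin{array}{l|c|cc}
 & \text{triangle} & \multicolumn{2}{c}{\text{three single edges}}\\ \hline
\text{wedge at } a & a{:}\{b,c\} & b{:}\{a\} & c{:}\{a\}\\
\text{wedge at } b & b{:}\{a,c\} & a{:}\{b\} & c{:}\{b\}\\
\text{wedge at } c & c{:}\{a,b\} & a{:}\{c\} & b{:}\{c\}
\end{array}
\]
Each row is the stream of a wedge (a path with two edges). The first column is the stream of a triangle. The other six lists pair up into the streams of three single edges. So, as multisets of lists,
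\begin{equation}\label{eq:identity}
\text{triangle}+\text{three edges}=\text{three wedges}.
\end{equation}
The two sides are not legal streams, since every vertex is listed three times. But an algorithm can still be run on them, and with little memory it cannot notice the repetitions.

Give each of the nine lists to its own player. Add many random wedges and edges on other vertices, distributed among the players in the same way, and call these the \emph{noise}. A short protocol cannot notice one more wedge among the noise wedges. The three wedges belong to disjoint teams of players, so it cannot notice all three together either. By~\eqref{eq:identity}, it cannot notice a triangle together with three edges. For the same reason, it cannot notice the three edges alone.

We would like to cancel the edges, and this is the main difficulty. Adding the edges multiplies the probability of a transcript by a likelihood ratio $L$. We know that $L$ is rarely small when there is no triangle, and we need the same when there is one. Now $L$ depends on the wedge noise, which the edge players partly see. Yet~\eqref{eq:identity} tells us something only after the wedge noise has been averaged out.

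The remedy is to use \emph{two} copies of the six edge players, each with its own noise, and to let them share the three triangle players. This gives two ratios $L_1$ and $L_2$. Since $L_1$ does not depend on the noise of the second copy, the identity for the second copy can be applied to it. It shows that $L_1$ is unlikely to be small as long as $L_2$ is not small. The same holds with the roles exchanged. Both ratios start at $1$, and a bit of communication changes at most one of them. Neither is likely to be the first to become small, so both stay large.

The one-pass bound uses a different identity, built around a vertex of high degree. There the order of speaking replaces the stopping argument.

\section{Related Work}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Space} & \textbf{Remarks} & \textbf{Source}\\ \hline
$\tO(m/\sqrt T)$ & one pass & \cite{MVV16}\\
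$\tO(m^{3/2}/T)$ & two passes & \cite{MVV16}\\
$\tO(m/T^{2/3})$ & two passes & \cite{KMPV19}\\
$\tO(m\kappa/T)$ & six passes, any edge order & \cite{BS20}\\
$\tO(m\min\{\kappa,\sqrt T\}/T)$ & one pass & Theorem~\ref{thm:alg}\\ \hline
$\Omega(\sqrt m/T^{1/4})$ & one pass, $T\le m$ & \cite{KMPV19,VW09}\\
$\Omega(\sqrt m/T^{1/3})$ & $O(1)$ passes & \cite{KMPV19,She14}\\
$\tOm(m/\sqrt T)$ & one pass, $T\le m$, conditional & \cite{KMPV19}\\
$\tOm(m/T^{2/3})$ & $O(1)$ passes, conditional & \cite{KMPV19}\\
$\Omega(m\min\{\kappa,\sqrt T\}/T)$ & one pass & Theorem~\ref{thm:one}\\
$\Omega(m\min\{\kappa,T^{1/3}\}/(pT))$ & $p$ passes & Theorem~\ref{thm:multi}\\ \hline
\end{tabular}
\caption{Triangle counting in adjacency list streams}\label{tab}
\end{table}

Table~\ref{tab} lists the bounds for adjacency list streams. The closest work is~\cite{KMPV19}. From it we take the blow-up of vertices into groups, and the shape of the planted triangles in the one-pass instance. If one is allowed to cut the stream inside a single long list, two-party disjointness gives $\Omega(m/T)$, which is polynomially weaker in $T$ than our bounds for general graphs.

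For arbitrary order, Fichtenberger and Peng~\cite{FP22} extended the bound of~\cite{BS20} to cliques, and L\"uderssen et al.~\cite{LNP26} treated four-cycles in low degeneracy graphs. The failure of two-party reductions for triangles is also a known obstacle in distributed computing~\cite{DKO14,AS25}.

Hiding one coordinate among random ones, and then using the product structure of protocols, comes from the lower bounds for set disjointness~\cite{Raz92,BJKS04}. Braverman et al.~\cite{BCWY16} derived lower bounds from short integer combinations of allowed frequencies. They work with turnstile streams, where a negative term of the combination is simply a deletion. Our contributions are the use of~\eqref{eq:identity} and the argument that cancels negative terms without deletions.

The algorithms are built from known parts. Classifying a triangle by the arrival order of its corners is from~\cite{MVV16}. Discarding triangles with heavy edges by a degeneracy argument is from~\cite{ERS20,BS20}. Assigning a triangle to its lightest edge, and the resulting $T^{4/3}$ bound, are from~\cite{KMPV19}.

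\section{Notations and Preliminaries}

We write $[k]=\{1,\dots,k\}$. The notations $\tO,\tOm,\tTh$ hide polylogarithmic factors. Graphs are simple and have vertex set $[n]$. Our hard instances have $n=O(m)$.

An adjacency list stream contains the two ordered pairs $(u,v)$ and $(v,u)$ for every edge $\{u,v\}$. The pairs with first entry $u$ are consecutive, and they form the \emph{list of $u$}. The order is otherwise arbitrary, and it is the same in every pass.

A graph has \emph{degeneracy} at most $\kappa$ if each of its nonempty subgraphs has a vertex of degree at most $\kappa$. It then has an acyclic orientation with all out-degrees at most $\kappa$. We also use the standard fact that a graph with $k$ edges has at most $k^{3/2}$ triangles.

In the lower bounds, an algorithm has free access to a random string and unlimited computing power. We will run algorithms on illegal streams. If an algorithm would then exceed its memory or fail to halt, we send it to a fixed state instead.

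The \emph{distance} between two distributions $P,Q$ means their total variation distance. With $x_+=\max\{x,0\}$, it equals
\begin{equation}\label{eq:tv}
\EE_{o\sim P}\big[(1-Q(o)/P(o))_+\big].
\end{equation}
We need one standard consequence of information theory.

\begin{lemma}\label{lem:info}
Let $V$, $K$ and $Z$ be independent, with $K$ uniform in $[r+1]$ and $Z$ uniform in $\{0,1\}^{r+1}$. Let $\Pi$ be a function of $(V,Z)$ with at most $2^C$ values. Then the laws of $(V,K,\Pi)$ given $Z_K=0$ and given $Z_K=1$ are at distance at most $\sqrt{2C/r}$.
\end{lemma}
\begin{proof}
Measure information in nats. By independence,
\[
\mathrm I(Z_K;V,K,\Pi)=\frac1{r+1}\sum_{k}\mathrm I(Z_k;\Pi\mid V)\le\frac{\mathrm I(Z;\Pi\mid V)}{r+1}\le\frac Cr .
\]
If the two laws are at distance $d$, then each is at distance $d/2$ from their average. By Pinsker's inequality, the left side is at least $2(d/2)^2$.
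\end{proof}

\section{Warm-up: An abstract game}\label{sec:game}

In this section we set graphs aside and develop the tools for both lower bounds. There is a finite set of players. A \emph{configuration} is a subset of the players. An input gives a configuration $\sigma_i$ to each coordinate $i\in[N]$, and a player \emph{holds} $i$ if it belongs to $\sigma_i$.

A \emph{switch} $\psi$ is a pair $(\psi^0,\psi^1)$ of configurations. Its \emph{support} $\supp\psi$ is their symmetric difference. We write $\sigma\oplus\psi$ for the symmetric difference of $\sigma$ and $\supp\psi$.

\begin{definition}[The experiment $\mu_\sigma$]
Fix a list $\Psi$ of switches and an integer $r\ge1$, and let $N=|\Psi|r+1$. Choose $I\in[N]$ uniformly. Partition the other coordinates uniformly into sets $J_\psi$ of size $r$, one for each $\psi\in\Psi$. Let $R=(I,(J_\psi)_\psi)$. Independently, choose a uniform \emph{noise} vector $X_\psi\in\{0,1\}^r$ for each switch. The $k$-th smallest coordinate of $J_\psi$ gets configuration $\psi^0$ or $\psi^1$, according to the $k$-th bit of $X_\psi$. Coordinate $I$ gets configuration $\sigma$.
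\end{definition}

The \emph{view} of a player is a fixed function of $R$ and of the set that the player holds. Views are \emph{plain} if they consist of that set alone. Section~\ref{sec:main} uses plain views. In Section~\ref{sec:one} the views are not plain, and $R$ also includes an independent random permutation. In either case, once $R$ is fixed, \emph{a view can depend on $X_\psi$ only if the player is in $\supp\psi$}.

Fix a deterministic blackboard protocol that is defined for all views and writes exactly $C$ bits. The bits written so far determine who writes next. Let $\Pi$ be the transcript, and put
\[
\eta=\sqrt{2C/r}.
\]
For $F\subseteq\Psi$, let $X_F=(X_\psi)_{\psi\in F}$. Let $d_F(\sigma,\sigma')$ be the distance between the laws of $(R,X_{\Psi\setminus F},\Pi)$ under $\mu_\sigma$ and under $\mu_{\sigma'}$. Thus $F$ is the noise that is hidden from the observer. Each $d_F$ satisfies the triangle inequality, and enlarging $F$ cannot increase it. We write $d_\psi$ for $d_{\{\psi\}}$.

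First, a switch is masked by its own noise.

\begin{lemma}\label{lem:single}
With plain views, $d_\psi(\psi^0,\psi^1)\le\eta$ for every $\psi\in\Psi$.
\end{lemma}
\begin{proof}
Let $J=J_\psi\cup\{I\}$ and $V=(J,(J_\chi,X_\chi)_{\chi\ne\psi})$. Let $K$ be the rank of $I$ in $J$. It is uniform and independent of $V$. Draw a uniform $Z\in\{0,1\}^{r+1}$, and give the $k$-th coordinate of $J$ the configuration $\psi^{Z_k}$. Conditioned on $Z_K=b$, this is the experiment $\mu_{\psi^b}$. The transcript is a function of $(V,Z)$, and $(V,K)$ determines $R$ and the noise of the other switches. Now apply Lemma~\ref{lem:info}.
\end{proof}

Next we record the product structure of protocols. Given $F$, an \emph{observation} $o$ consists of a value of $R$, a value of $X_{\Psi\setminus F}$, and a string $\pi$ of at most $C$ bits. We identify $o$ with the event that these values occur and $\Pi$ begins with $\pi$. A player is \emph{consistent} with $\pi$ if, at each of its turns in $\pi$, the bit in $\pi$ is the one it would write given its view and the preceding bits.

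\begin{lemma}[Product formula]\label{lem:product}
Let $A_1,\dots,A_k$ be disjoint sets of players. Let $F$ be the disjoint union of $F_1,\dots,F_k$, where every switch of $F_j$ has its support in $A_j$. For an observation $o$, let $g_j^\sigma(o)$ be the probability, over $X_{F_j}$, that all players of $A_j$ are consistent with $\pi$ when $I$ has configuration $\sigma$. Then
\[
\mu_\sigma(o)=u^\sigma(o)\prod_{j=1}^k g_j^\sigma(o)
\]
for a function $u^\sigma\ge0$, and the following hold.
\begin{enumerate}
\item $g_j^\sigma$ depends on $\sigma$ only through $\sigma\cap A_j$, and $u^\sigma$ only through $\sigma\setminus\bigcup_jA_j$.
\item $g_j^\sigma(o)$ does not depend on $X_\chi$ if $\supp\chi$ is disjoint from $A_j$.
\item $g_j^\sigma(o)=1$ if $\pi$ is empty. Appending a bit written by a player outside $A_j$ does not change it.
\end{enumerate}
\end{lemma}
\begin{proof}
The transcript begins with $\pi$ exactly when all players are consistent with $\pi$. Fix $R$ and $X_{\Psi\setminus F}$. The views of the players outside $\bigcup_jA_j$ are now determined. Let $u^\sigma(o)$ be the probability of the fixed values, times the indicator that these players are consistent. The views in $A_j$ are functions of $X_{F_j}$, and these vectors are independent for different $j$. This gives the formula. The three properties are immediate from the definitions.
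\end{proof}

The formula has two consequences. In their proofs, observations contain complete transcripts.

\begin{lemma}\label{lem:parallel}
Let $F\subseteq\Psi$ consist of switches $(\emptyset,A_1),\dots,(\emptyset,A_k)$, where the $A_j$ are disjoint. With plain views, $d_F(\emptyset,A_1\cup\dots\cup A_k)\le k\eta$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:product} with one switch in each $F_j$. On the support of $\mu_\emptyset$, put $L_j=g_j^{A_j}/g_j^\emptyset$. Then $\mu_{A_j}/\mu_\emptyset=L_j$ and $\mu_{A_1\cup\dots\cup A_k}/\mu_\emptyset=\prod_jL_j$. Also,
\[
\Big(1-\prod_jL_j\Big)_+\le1-\prod_j\min\{1,L_j\}\le\sum_j(1-L_j)_+ .
\]
Take expectations under $\mu_\emptyset$ and use~\eqref{eq:tv}. The distance is at most $\sum_jd_F(\emptyset,A_j)$, and each term is at most $\eta$ by Lemma~\ref{lem:single}.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\psi,\chi\in\Psi$ be distinct switches with disjoint supports. For any views and any $\sigma$,
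\[
d_\psi(\sigma\oplus\chi,\ \sigma\oplus\chi\oplus\psi)\le d_\psi(\sigma,\sigma\oplus\psi)+d_\chi(\sigma,\sigma\oplus\chi).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:product} with $k=1$, $A_1=\supp\psi$ and $F_1=\{\psi\}$. Let $f=(1-g_1^{\sigma\oplus\psi}/g_1^\sigma)_+$, with $f=0$ where the denominator vanishes. The configurations $\sigma$ and $\sigma\oplus\chi$ agree on $A_1$. So~\eqref{eq:tv} gives $d_\psi(\rho,\rho\oplus\psi)=\EE_{\mu_\rho}[f]$ both for $\rho=\sigma$ and for $\rho=\sigma\oplus\chi$. The function $f$ takes values in $[0,1]$, and by item~2 it does not depend on $X_\chi$. Hence its two expectations differ by at most $d_\chi(\sigma,\sigma\oplus\chi)$.
\end{proof}

\section{Our Main Lower Bound}\label{sec:main}

We now carry out the cancellation described in Section~\ref{sec:ideas}. In the application, $Y$ is the set of triangle players, $U_1$ and $U_2$ are the two copies of the edge players, and $\cE_j$ and $\cW_j$ group the players into edges and wedges.

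\begin{theorem}[Cancellation]\label{thm:cancel}
Let the players be partitioned into $Y$, $U_1$ and $U_2$. For $j=1,2$, let $\cE_j$ be a partition of $U_j$ and let $\cW_j$ be a partition of $Y\cup U_j$, each with at most $q$ blocks. Let $\Psi$ consist of a separate switch $(\emptyset,B)$ for each block $B$ of each of these four partitions. For every $C$-bit protocol with plain views, and every event $\acc$ determined by the transcript,
\[
\mu_Y(\acc)\le2\mu_\emptyset(\acc)+14q\sqrt{2C/r}.
\]
Consequently, a public-coin protocol that accepts with probability at least $9/10$ under $\mu_Y$, and at most $1/10$ under $\mu_\emptyset$, has $C\ge r/(800q^2)$.
\end{theorem}

We identify each partition with its set of switches. Lemma~\ref{lem:parallel} gives, for $j=1,2$,
\begin{align}
d_{\cE_j}(\emptyset,\,U_j)&\le q\eta,\label{eq:E}\\
d_{\cW_j}(\emptyset,\,Y\cup U_j)&\le q\eta.\label{eq:W}
\end{align}
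Apply Lemma~\ref{lem:product} with $A_j=U_j$ and $F_j=\cE_j$. An observation now has the form $o=(R,X_{\cW_1},X_{\cW_2},\pi)$.

\begin{definition}[Low observations]
An observation $o$ is \emph{$j$-low} if $g_j^{U_j}(o)<\frac12g_j^\emptyset(o)$. Let $B_j$ be the event that some prefix of $\Pi$ (possibly $\Pi$ itself) gives a $j$-low observation.
\end{definition}

Suppose $\sigma$ is disjoint from $U_j$. The product formulas for $\mu_\sigma(o)$ and $\mu_{\sigma\cup U_j}(o)$ differ only in the factor $g_j$. Therefore
\begin{align}
\mu_{\sigma\cup U_j}(o)&\le\tfrac12\mu_\sigma(o)\quad\text{if $o$ is $j$-low},\label{eq:low}\\
\mu_{\sigma\cup U_j}(o)&\ge\tfrac12\mu_\sigma(o)\quad\text{if $o$ is not $j$-low}.\label{eq:high}
\end{align}
The switches of $\cW_{3-j}$ have their supports in $Y\cup U_{3-j}$, which is disjoint from $U_j$. By item~2 of Lemma~\ref{lem:product},
\begin{equation}\label{eq:meas}
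B_j\text{ is determined by }(R,X_{\cW_j},\Pi).
\end{equation}
This is the reason for having two copies. It allows the wedges of one copy to control the bad event of the other.

\begin{lemma}\label{lem:cross}
For $j=1,2$, we have $\mu_{Y\cup U_{3-j}}(B_j)\le3q\eta$.
\end{lemma}
\begin{proof}
The event $B_j$ is the disjoint union of the $j$-low observations that have no $j$-low proper prefix. Summing~\eqref{eq:low} over them, with $\sigma=\emptyset$, gives $\mu_{U_j}(B_j)\le\frac12\mu_\emptyset(B_j)$. By~\eqref{eq:meas}, the event does not depend on $X_{\cE_j}$. So~\eqref{eq:E} gives $\mu_\emptyset(B_j)-\mu_{U_j}(B_j)\le q\eta$. Together these imply $\mu_\emptyset(B_j)\le2q\eta$.

By~\eqref{eq:meas}, the event does not depend on $X_{\cW_{3-j}}$ either. So~\eqref{eq:W}, applied with the index $3-j$, gives $\mu_{Y\cup U_{3-j}}(B_j)\le\mu_\emptyset(B_j)+q\eta$.
\end{proof}

The next lemma is the stopping argument.

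\begin{lemma}\label{lem:stop}
We have $\mu_Y(B_1\cup B_2)\le12q\eta$.
\end{lemma}
\begin{proof}
Let $O_j$ be the set of $j$-low observations whose proper prefixes are all neither $1$-low nor $2$-low. The members of $O_j$ are disjoint events contained in $B_j$. The members of $O_1\cup O_2$ cover $B_1\cup B_2$.

Take $o\in O_j$. We use item~3 of Lemma~\ref{lem:product}. The string in $o$ is nonempty. Its last bit made the observation $j$-low, so that bit was written by a player of $U_j$. It therefore left $g_{3-j}^\emptyset$ and $g_{3-j}^{U_{3-j}}$ unchanged, and $o$ is not $(3-j)$-low. Apply~\eqref{eq:high} with the index $3-j$ and $\sigma=Y$, and then Lemma~\ref{lem:cross}:
\[
\sum_{o\in O_j}\mu_Y(o)\le2\sum_{o\in O_j}\mu_{Y\cup U_{3-j}}(o)\le2\mu_{Y\cup U_{3-j}}(B_j)\le6q\eta .
\]
Adding the bounds for $j=1$ and $j=2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
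Outside $B_1$, the observation with the complete transcript is not $1$-low. By~\eqref{eq:high} and~\eqref{eq:W},
\[
\mu_Y(\acc\setminus B_1)\le2\mu_{Y\cup U_1}(\acc)\le2\mu_\emptyset(\acc)+2q\eta .
\]
Lemma~\ref{lem:stop} gives $\mu_Y(B_1)\le12q\eta$, and the inequality follows. By averaging, it also holds for public-coin protocols. The stated acceptance probabilities then force $14q\eta\ge7/10$, that is, $C\ge r/(800q^2)$.
\end{proof}

\subsection{From the game to graphs}

Our instances are made of disjoint \emph{groups} of vertices. For groups $u,v,w$, writing $u{:}\{v,w\}$ means writing the list $v\cup w$ for every vertex of $u$. The meaning of $u{:}\{v\}$ is similar.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\lambda=\min\{\kappa,T^{1/3}\}$, and set
\[
s=\lfloor\min\{\kappa/2,T^{1/3}\}\rfloor,\qquad \ell=\lceil T/s^2\rceil,\qquad r=\lfloor m/(42\ell s)\rfloor .
\]
Then $\ell\ge s\ge\lambda/4$ and $T\le\ell s^2\le2T$. Hence $m/(42\ell s)\ge m\lambda/(336T)$. Admissibility gives $m\kappa/T\ge10^4$ and $m/T^{2/3}\ge10^{8/3}>336$. So $r\ge1$ and $r=\Omega(m\lambda/T)$.

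There are fifteen players: $Y=\{P_a,P_b,P_c\}$, and for $j=1,2$ the set $U_j$ of the six players $P^j_{uv}$, where $u,v$ are distinct letters from $\{a,b,c\}$. Below, $u,v,w$ are always the three letters in some order. The partition $\cE_j$ has the three blocks $\{P^j_{uv},P^j_{vu}\}$. The partition $\cW_j$ has the three blocks $\{P_u,P^j_{vu},P^j_{wu}\}$. Thus $q=3$ and $N=12r+1$.

Each coordinate $i$ has a group $a_i$ of $\ell$ vertices and groups $b_i,c_i$ of $s$ vertices each. If $P_u$ holds $i$, it writes $u_i{:}\{v_i,w_i\}$. If $P^j_{uv}$ holds $i$, it writes $u_i{:}\{v_i\}$. The stream is the concatenation of what the players write, in a fixed order.

Under $\mu_\emptyset$ and $\mu_Y$ this stream is legal. A coordinate with the empty configuration contributes nothing. A block of $\cE_j$ produces the complete bipartite graph between $u_i$ and $v_i$. A block of $\cW_j$ produces the complete bipartite graph between $u_i$ and $v_i\cup w_i$. The configuration $Y$ produces the complete tripartite graph $K_{\ell,s,s}$. So there are no triangles under $\mu_\emptyset$, and exactly $\ell s^2$ under $\mu_Y$.

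Each coordinate contributes a subgraph of $K_{\ell,s,s}$, which has degeneracy at most $2s\le\kappa$ and at most $3\ell s$ edges. Even with one more copy of $K_{\ell,s,s}$, the number of edges is at most $(12r+2)\cdot3\ell s\le m$. An algorithm for \textsc{Detection} distinguishes the two cases directly. For \textsc{Counting}, the last player appends a fixed disjoint copy of $K_{\ell,s,s}$. The triangle count is then $\ell s^2$ or $2\ell s^2$. Both values lie in $[T,4T]$, and an estimate with $\eps<1/3$ tells them apart.

Suppose the algorithm uses $S$ bits. Reduce its error to $1/10$ by running a constant number of copies. In each pass, the players take turns to run it on their lists and to write its memory on the blackboard. This is a public-coin protocol with plain views and $O(pS)$ bits. Theorem~\ref{thm:cancel} gives $pS=\Omega(r)$.
\end{proof}

For $T=1$, these graphs have maximum degree two. So fifteen players who share out the adjacency lists of such a graph need $\Omega(m)$ bits to detect a triangle, in any number of rounds. Two players need only $O(1)$ bits.

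\subsection{A general dichotomy}

Fix a finite alphabet $\Sigma$, a finite set $\cN\subseteq\mathbb Z_{\ge0}^\Sigma$ containing $0$, and a vector $y\in\mathbb Z_{\ge0}^\Sigma\setminus\cN$. Consider insertion-only streams of pairs from $[N]\times\Sigma$, in arbitrary order. The \emph{profile} of $i$ is the vector that counts the occurrences of $(i,x)$ for each $x\in\Sigma$. We are promised that all profiles lie in $\cN$, except that one of them may be $y$. The task is to decide whether $y$ occurs.

\begin{theorem}\label{thm:dich}
If $y$ is not an integer linear combination of $\cN$, then one pass and $O(\log N)$ bits suffice. Otherwise every $p$-pass algorithm needs $\Omega(N/p)$ bits. The constants depend only on $\cN$ and $y$.
\end{theorem}
\begin{proof}
In the first case, compute the sum of all profiles, using one counter per letter. The sum lies in the lattice generated by $\cN$ exactly when $y$ does not occur.

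In the second case, write $y+e_1+\dots+e_k=w_1+\dots+w_{k'}$ with terms $e_i,w_i\in\cN\setminus\{0\}$, repetitions allowed. View vectors as multisets of letters. Let $Y$ have one player for each letter occurrence in $y$. Let each $U_j$ have one player for each letter occurrence in $e_1,\dots,e_k$. The $e_i$ give a partition $\cE_j$ of $U_j$, and by the identity the $w_i$ give a partition $\cW_j$ of $Y\cup U_j$. A player with letter $x$ writes $(i,x)$ for each coordinate $i$ that it holds. Every block produces a profile in $\cN$, and $Y$ produces $y$. Take $r=\lfloor(N-1)/|\Psi|\rfloor$, leave any remaining coordinates unused, and apply Theorem~\ref{thm:cancel} as above.
\end{proof}

\section{One-Pass Lower Bound}\label{sec:one}

We now prove Theorem~\ref{thm:one}. The triangles will share a dense bipartite graph, of which we can afford only one copy. This rules out noise containing that graph, so we need a different identity.

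\mypar{The instance}
Let $\lambda=\min\{\kappa,\sqrt T\}$, and set
\[
s=\lfloor\min\{\kappa/2,\sqrt T\}\rfloor,\qquad \ell=\lceil T/s^2\rceil,\qquad r=\lfloor m/(42\ell s)\rfloor .
\]
As before, $T\le\ell s^2\le2T$, $r\ge1$ and $r=\Omega(m\lambda/T)$. There are five players $1,\dots,5$ and four switches
\[
\alpha=(\emptyset,\{1,2\}),\quad\beta=(\{4,5\},\{2,3,5\}),\quad\gamma=(\emptyset,\{4,5\}),\quad\delta=(\emptyset,\{1\}).
\]
Thus $N=4r+1$. We add to $R$ an independent uniform permutation $\phi$ of $[N]$. For each $i\in[N]$ there is a group $a_i$ of $\ell$ vertices and a group $c_i$ of $s$ vertices. There is also one \emph{hub} group $h$ of $s$ vertices. The players write the following lists.
\[
\begin{array}{c|l}
\text{player}&\text{lists}\\ \hline
1&a_i{:}\{c_{\phi(i)}\}\text{ for each $i$ it holds}\\
2&c_{\phi(i)}{:}\{a_i\}\text{ for each $i$ it holds}\\
3&a_i{:}\{h,c_{\phi(i)}\}\text{ for each $i$ it holds}\\
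4&a_i{:}\{h\}\text{ for each $i$ it holds}\\
5&h{:}\big(\{c_{\phi(I)}\}\cup\{a_i:\text{it holds }i\}\big)
\end{array}
\]
A player's view consists of the lists that it writes. The stream has the lists of players $1,\dots,5$ in this order, followed by a \emph{suffix}. Within each part, lists and their entries are sorted by identifier. The suffix consists of $c_{\phi(I)}{:}\{a_I,h\}$, and of $c_{\phi(i)}{:}\{a_i\}$ for each $i\in J_\delta$ with configuration $\{1\}$. It is determined by $(R,X_\delta)$.

\begin{lemma}\label{lem:legal}
Under $\mu_{\{3,5\}}$ and $\mu_{\{1\}}$ the stream is legal. The graph has $\ell s^2$ triangles in the first case and none in the second. It has degeneracy at most $\kappa$ and at most $m$ edges, even if a disjoint $K_{\ell,s,s}$ is added.
\end{lemma}
\begin{proof}
Consider $i\ne I$. With configuration $\{1,2\}$, or with $\{1\}$ and its list in the suffix, $a_i$ is joined to $c_{\phi(i)}$. With $\{4,5\}$, it is joined to $h$. With $\{2,3,5\}$, it is joined to both. In each case, every edge is listed from both ends and no vertex is listed twice. The same holds for $I$: the group $c_{\phi(I)}$ is joined to $a_I$ and to $h$, and $a_I$ is joined to $h$ only under $\mu_{\{3,5\}}$.

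No other group $c_i$ is joined to $h$, which gives the triangle counts. The vertices of the groups $a_i$ have degree at most $2s\le\kappa$, and removing them leaves $K_{s,s}$ and isolated vertices. This bounds the degeneracy. Since $s\le\sqrt m/2$, the number of edges, including the added copy, is at most $(4r+2)\cdot2\ell s+2s^2\le m$.
\end{proof}

\mypar{Analysis}
Fix the random string of an algorithm that uses $S$ bits. Let $\Pi_k$ be its memory after the lists of player $k$. Then $\Pi=(\Pi_1,\dots,\Pi_5)$ is the transcript of a protocol with $C=5S$. The views are not plain, so we need a replacement for Lemma~\ref{lem:single}.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item For all $\sigma\subseteq\{3,4,5\}$, we have $d_\alpha(\sigma,\sigma\cup\{1,2\})\le\eta$ and $d_\delta(\sigma,\sigma\cup\{1\})\le\eta$.
\item $d_\beta(\{4,5\},\{2,3,5\})\le\eta$.
\item $d_\gamma(\emptyset,\{4,5\})\le\eta$.
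\end{enumerate}
\end{lemma}
\begin{proof}
For the switch $\psi$ in question, define $J,V,K,Z$ as in the proof of Lemma~\ref{lem:single}.

For item~1, add $\phi$ to $V$. The views of players $1$ and $2$ are the same for every $\sigma\subseteq\{3,4,5\}$, and they are functions of $(V,Z)$. By Lemma~\ref{lem:info}, the two laws of $(R,X_{\Psi\setminus\{\psi\}},\Pi_1,\Pi_2)$ are within distance $\eta$. The views of players $3,4,5$ are the same function of $(R,X_{\Psi\setminus\{\psi\}})$ in the two experiments. So appending their messages does not increase the distance.

For item~2, again add $\phi$ to $V$, and apply Lemma~\ref{lem:info} to $(\Pi_1,\dots,\Pi_4)$. Player $5$ is outside $\supp\beta=\{2,3,4\}$. Its view is the same function of $(R,X_{\Psi\setminus\{\beta\}})$ in the two experiments, and we append its message as before.

For item~3, add to $V$ only the restriction of $\phi$ to $[N]\setminus J$ and the value $\phi(I)$. Given the rest of $V$, their joint law does not depend on which element of $J$ is $I$. So $K$ is still independent of $V$. Players $1,2,3$ hold no coordinate of $J$, player $4$ does not use $\phi$, and player $5$ uses only $\phi(I)$. Hence all of $\Pi$ is a function of $(V,Z)$, and Lemma~\ref{lem:info} applies. It remains to reveal $\phi$ on $J_\gamma$. Given $(V,K)$, this is a uniform bijection onto the unused values, independent of $Z$. Revealing it does not increase the distance.
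\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We move from the configuration with triangles to the one without along the path
\[
\{3,5\}\ \xrightarrow{\ \alpha\ }\ \{1,2,3,5\}\ \xrightarrow{\ \beta\ }\ \{1,4,5\}\ \xrightarrow{\ \gamma\ }\ \{1\}.
\]
The support of $\delta$ is disjoint from the supports of $\beta$ and $\gamma$. Lemmas~\ref{lem:basic} and~\ref{lem:transfer} give
\begin{align*}
d_\alpha(\{3,5\},\{1,2,3,5\})&\le\eta,\\
d_\beta(\{1,4,5\},\{1,2,3,5\})&\le d_\beta(\{4,5\},\{2,3,5\})+d_\delta(\{4,5\},\{1,4,5\})\le2\eta,\\
d_\gamma(\{1\},\{1,4,5\})&\le d_\gamma(\emptyset,\{4,5\})+d_\delta(\emptyset,\{1\})\le2\eta.
\end{align*}
Hence $d_{\{\alpha,\beta,\gamma\}}(\{3,5\},\{1\})\le5\eta$. This is the distance between the two laws of $(R,X_\delta,\Pi)$, and these variables determine the suffix and the output. So the acceptance probabilities differ by at most $5\eta$, also after averaging over the random string.

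By Lemma~\ref{lem:legal}, they differ by at least $1/3$ for a \textsc{Detection} algorithm. The same is true for \textsc{Counting}, once a disjoint $K_{\ell,s,s}$ is appended to the suffix. Thus $\sqrt{10S/r}=\eta\ge1/15$, and $S=\Omega(r)$.
\end{proof}

\section{Upper Bounds}

We prove Theorem~\ref{thm:alg}. Let $\tau\in[T,4T]$ be the true number of triangles. In the estimators, $m$ is the exact number of edges, which is counted in the first pass. For the analysis, fix an acyclic orientation with out-degrees at most $\kappa$. Every triangle has a \emph{source}, the corner that points to the other two. An edge leaves the source of at most $\kappa$ triangles containing it.

\subsection{One pass}

Order the vertices by the arrival of their lists. For a triangle $x<y<z$, call $xy$ its \emph{near} edge and $xz$ its \emph{far} edge. Let $\near(e)$ and $\far(e)$ be the numbers of triangles in which $e$ plays these roles. Each of these quantities sums to $\tau$ over the edges.

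We count a triangle at its near edge if that edge is light, and otherwise at its far edge. This can be done in one pass because a sampled far edge $xz$ reveals $y$ just in time to compute $\near(xy)$ exactly. Set $\theta=\min\{4\kappa/\eps,\,4\sqrt{T/\eps}\}$.

\begin{algorithm}[ht]
\caption{A one-pass estimator}\label{alg}
\begin{algorithmic}[1]
\State Sample a uniform pair $(x,v)$ of the stream. Consider only the lists after that of $x$.
\State Let $b$ be the number of lists before that of $v$ that contain both $x$ and $v$.
\State If $b>0$, let $y$ be the owner of a uniformly random one of these lists.
\State Let $a$ be the number of lists after that of $v$ that contain both $x$ and $v$.
\State Let $a'$ be the number of lists after that of $y$ that contain both $x$ and $y$ ($a'=0$ if $b=0$).
\State If the list of $v$ did not arrive after that of $x$, return $Q=0$.
\State Otherwise return $Q=2m\big(a\cdot\one[a\le\theta]+b\cdot\one[b\le\theta]\cdot\one[a'>\theta]\big)$.
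\end{algorithmic}
\end{algorithm}

\mypar{Implementation}
Both random choices in Algorithm~\ref{alg} are made by reservoir sampling. When a choice is replaced, everything that depends on it is reset. Testing whether a list contains two given vertices takes two flags. So all steps run together in one pass, using $O(\log n)$ bits.

\begin{lemma}
We have $(1-\eps/2)\tau\le\EE[Q]\le\tau$ and $\EE[Q^2]\le4m\theta\tau$.
\end{lemma}
\begin{proof}
If $x<v$, then $a=\near(xv)$ and $b=\far(xv)$, and $a'=\near(xy)$ when $b>0$. So $\EE[Q]$ counts each triangle once, except that it misses those whose near edge has $\near(e)>\theta$ and whose far edge has $\far(e)>\theta$.

Let $H$ be the set of edges with $\max\{\near(e),\far(e)\}>\theta$. Then $|H|\le2\tau/\theta$. A missed triangle has two edges in $H$. At least one of them leaves the source, so at most $\kappa|H|$ triangles are missed. Two edges determine at most one triangle, so also at most $|H|^2/2$ are missed. By the choice of $\theta$ and $\tau\le4T$, one of these two bounds is at most $\eps\tau/2$. Finally, $0\le Q\le4m\theta$ gives the second moment bound.
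\end{proof}

By Chebyshev's inequality, the average of $\lceil48m\theta/(\eps^2T)\rceil$ independent copies is within $\eps\tau/2$ of $\EE[Q]$ with probability at least $2/3$. This proves the first part of Theorem~\ref{thm:alg}.

\subsection{Many passes}

Let $t_e$ be the number of triangles containing $e$. In three passes, sample a uniform edge $e$; compute $t_e$ and sample a uniform triangle containing $e$; and compute $t_{e'}$ for the other two edges $e'$ of that triangle. Return $Q=mt_e$ if $e$ has the smallest of the three values, with ties broken by identifiers. Return $0$ otherwise, or if $t_e=0$. This takes $O(\log n)$ bits. We have $\EE[Q]=\tau$ and $\EE[Q^2]=mM$, where $M=\sum_\Delta\min_{e\in\Delta}t_e$ and $\Delta$ ranges over the triangles.

Charging each triangle to an edge that leaves its source gives $M\le\kappa\sum_et_e=3\kappa\tau$. Also, at most $3\tau/x$ edges have $t_e>x$, and they form at most $(3\tau/x)^{3/2}$ triangles. Hence
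\[
M\le\int_0^\infty\min\{\tau,(3\tau/x)^{3/2}\}\,dx=O(\tau^{4/3}).
\]
By Chebyshev's inequality, $O(m\min\{\kappa,T^{1/3}\}/(\eps^2T))$ copies suffice. Run them in $\lfloor p/3\rfloor$ consecutive batches, and keep only their running sum between batches. This completes the proof of Theorem~\ref{thm:alg}.

\section{Future Directions}\label{sec:future}

Four-cycles are the natural next case. In adjacency list streams, their constant-pass complexity lies between $\Omega(m/T^{2/3})$~\cite{KMPV19} and $\tO(m/\sqrt T)$~\cite{MV20}. Our blow-ups do not help here, since complete bipartite noise is full of four-cycles.

\medskip
\emph{What is the space complexity of counting four-cycles in adjacency list streams?}
\medskip

Our proofs use the fact that a small algorithm cannot notice a vertex that is listed twice. Suppose instead that the algorithm is promised that every identifier in $[n]$ has a nonempty list. A fingerprint then detects repetitions, and our argument does not apply. We do not expect this promise to make counting easier.

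\begin{conjecture}
Theorems~\ref{thm:multi} and~\ref{thm:one} remain true, up to polylogarithmic factors, for graphs on a known vertex set that have no isolated vertices.
\end{conjecture}

\begin{thebibliography}{99}
\small
\bibitem{AS25} S. Assadi and J. Sundaresan. Distributed triangle detection is hard in few rounds. arXiv:2504.01802, 2025.
\bibitem{BJKS04} Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 2004.
\bibitem{BKS02} Z. Bar-Yossef, R. Kumar, and D. Sivakumar. Reductions in streaming algorithms, with an application to counting triangles in graphs. \emph{SODA}, 2002.
\bibitem{BC17} S. K. Bera and A. Chakrabarti. Towards tighter space bounds for counting triangles and other substructures in graph streams. \emph{STACS}, 2017.
\bibitem{BS20} S. K. Bera and C. Seshadhri. How the degeneracy helps for triangle counting in graph streams. \emph{PODS}, 2020. arXiv:2003.13151.
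\bibitem{BGMS24} A. Bishnu, A. Ghosh, G. Mishra, and S. Sen. Near uniform triangle sampling over adjacency list graph streams. arXiv:2405.10167, 2024.
\bibitem{BCWY16} V. Braverman, S. R. Chestnut, D. P. Woodruff, and L. F. Yang. Streaming space complexity of nearly all functions of one variable on frequency vectors. \emph{PODS}, 2016.
\bibitem{CJ17} G. Cormode and H. Jowhari. A second look at counting triangles in graph streams (corrected). \emph{Theor. Comput. Sci.}, 2017.
\bibitem{DKO14} A. Drucker, F. Kuhn, and R. Oshman. On the power of the congested clique model. \emph{PODC}, 2014.
\bibitem{ERS20} T. Eden, D. Ron, and C. Seshadhri. Faster sublinear approximation of the number of $k$-cliques in low-arboricity graphs. \emph{SODA}, 2020.
\bibitem{EGLM26} A. Etgar, A. Gilbert, Q. Liu, and A. McGregor. Parameter-free triangle counting. arXiv:2609.24829, 2026.
\bibitem{FP22} H. Fichtenberger and P. Peng. Approximately counting subgraphs in data streams. \emph{PODS}, 2022.
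\bibitem{KMPV19} J. Kallaugher, A. McGregor, E. Price, and S. Vorotnikova. The complexity of counting cycles in the adjacency list streaming model. \emph{PODS}, 2019.
\bibitem{LNP26} S. L\"uderssen, S. Neumann, and P. Peng. Four-cycle counting in low-degeneracy graph streams. arXiv:2606.17732, 2026.
\bibitem{MV20} A. McGregor and S. Vorotnikova. Triangle and four cycle counting in the data stream model. \emph{PODS}, 2020.
\bibitem{MVV16} A. McGregor, S. Vorotnikova, and H. T. Vu. Better algorithms for counting triangles in data streams. \emph{PODS}, 2016.
\bibitem{Raz92} A. A. Razborov. On the distributional complexity of disjointness. \emph{Theor. Comput. Sci.}, 1992.
\bibitem{She14} A. A. Sherstov. Communication lower bounds using directional derivatives. \emph{J. ACM}, 2014.
\bibitem{VW09} E. Viola and A. Wigderson. One-way multiparty communication lower bound for pointer jumping with applications. \emph{Combinatorica}, 2009.
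\end{thebibliography}

\end{document}
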